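\documentclass[aps,pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\imath}
\newcommand{\im}{\imath_{\rm max}}
\newcommand{\qm}{q_{\rm max}}
\newcommand{\x}{{\bf x}}
\newcommand{\pd}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\sf D}}
\newcommand{\M}{{\sf M}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Thermodynamic efficiency of information and heat flow at a finite rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allahverdyan, Janzing and Mahler showed that the efficiency of stationary information flow between two Brownian particles at temperatures $T_1<T_2$ is at most $T_2/(T_2-T_1)$. This bound does not involve the magnitude of the flow. We find the best possible efficiency at every value of the flow. If the mixed second derivative of the potential is bounded by $b$, and the damping constants are $\Gamma_1$ and $\Gamma_2$, the information flow $\ii$ cannot exceed $\im=b(T_2-T_1)/(2\sqrt{T_1T_2\Gamma_1\Gamma_2})$. Its efficiency cannot exceed $\frac{T_1+T_2}{2(T_2-T_1)}+\frac12\sqrt{1-\ii^2/\im^2}$. The potential may be anharmonic and multistable, the temperature ratio is arbitrary, and no property of the stationary distribution enters the bounds. Harmonic oscillators approach every point of this curve. The result follows from a cubic inequality between the information flow and the two local entropy productions, which also holds in any dimension and for non-conservative or time-periodic forces. It gives sharp limits for sensors and autonomous demons. For bilinear coupling, or for $T_2\leq 2T_1$, the efficiency of heat flow obeys a bound of the same form.
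\end{abstract}

\maketitle

\section{Introduction}

Information is carried by physical systems, and its processing is therefore constrained by thermodynamics \cite{parrondo}. For information transfer the constraint has to involve time, because a sufficiently slow process can be made almost reversible. One thus wants to know the least dissipation needed to transfer information at a prescribed rate.

Allahverdyan, Janzing and Mahler \cite{ajm} studied this cost for two overdamped Brownian particles attached to baths at temperatures $T_1<T_2$. They defined the efficiency $\eta$ as the information flow $\ii$ from the hot particle to the cold one, divided by the total entropy production $\ell$. For any potential, they found in the stationary state
\begin{equation}
\eta_-\leq\eta\leq\eta_+,\qquad \eta_-\equiv\frac{T_1}{T_2-T_1},\qquad \eta_+\equiv\frac{T_2}{T_2-T_1}.
\label{old}
\end{equation}
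The upper limit is reached when the time-scales of the particles are infinitely separated. The local second laws behind (\ref{old}) have since become the standard description of bipartite systems \cite{he,hbs}, with applications to sensors \cite{bhs,capacity} and engines \cite{les}.

Like the Carnot bound, (\ref{old}) does not say how much efficiency is lost at a finite rate. Several later results address this. Currents, including the information flow, are bounded by the entropy production times a measure of their fluctuations \cite{ds,otsubo,tvs}. For Langevin systems one has
\begin{equation}
\ii^2\leq\ell_i\,{\cal F}_i,\qquad i=1,2,
\label{fisher}
\end{equation}
where $\ell_i$ is the entropy production of particle $i$ and ${\cal F}_i$ is a conditional Fisher information \cite{ni,msd,ito}. This relation has a matrix version \cite{msd}, and it was recently sharpened by removing a part of $\ell_i$ \cite{cho}. There are also upper bounds on the entropy production through the statistics of the forces \cite{dechant}.

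These relations contain averages over the non-equilibrium state, such as ${\cal F}_i$. Those averages are unknown until the dynamics is solved, and they change when the system is redesigned. Hence the relations do not tell how well a given link between two particles can perform. Explicit rates and efficiencies are available for linear models \cite{ajm,capacity,thomas}. It has remained open, to our knowledge, whether barriers, wells or nonlinear interactions can do better.

We answer this question. Some scale must be fixed, since replacing the potential $H(\x)$ by $H(\lambda\x)$ multiplies all rates by $\lambda^2$ and leaves $\eta$ unchanged. We fix only the strength $b$ of the coupling, i.e., the largest sensitivity of the force on one particle to the position of the other. Then
\begin{equation}
\ii\leq\im\equiv\frac{b\,(T_2-T_1)}{2\sqrt{T_1T_2\Gamma_1\Gamma_2}},\qquad
\eta\leq\frac{T_2}{T_2-T_1}-\frac12\left[1-\sqrt{1-\frac{\ii^2}{\im^2}}\,\right],
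\label{main}
\end{equation}
where $\Gamma_i$ are the damping constants. This is strictly stronger than the upper bound in (\ref{old}) at every non-zero flow, and it cannot be improved at any value of the flow.

Section \ref{model} sets up the model. Section \ref{ineq} derives the basic inequality, and section \ref{eff} deduces (\ref{main}) from it. The same section treats non-conservative and periodic driving, which were not considered in \cite{ajm}. Section \ref{harmo} shows that the bounds are reachable and compares them with (\ref{fisher}). Heat flow is studied in section \ref{heat}, and section \ref{summary} lists the conclusions. Three Appendices complete the derivations.

\section{Model class: Brownian particles with a bounded coupling}
\label{model}

\subsection{Dynamics and coupling strength}

The coordinates $x_1\in{\mathbb R}^{d_1}$ and $x_2\in{\mathbb R}^{d_2}$ obey
\begin{equation}
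\Gamma_i\dot x_i=F_i(\x)+\xi_i(t),\qquad \x=(x_1,x_2),\quad i=1,2.
\end{equation}
The components of $\xi_i$ are independent white Gaussian noises of intensity $2\Gamma_iT_i$. The model of \cite{ajm} has $d_1=d_2=1$ and $F_i=-\pd_iH$, where $\pd_i$ is the gradient over $x_i$. We allow general forces, and assume that for some symmetric matrix $B\geq0$
\begin{equation}
|F_1(x_1,x_2)-F_1(x_1,x_2')|\leq|B(x_2-x_2')|\quad\text{for all } x_1,x_2,x_2'.
\label{lip0}
\end{equation}
The {\it coupling strength} is $b\equiv{\rm tr}\,B$. For the model of \cite{ajm} one can take $b=\sup|\pd_1\pd_2H|$. For a bilinear interaction $x_1\cdot{\cal B}x_2$ we take $B=({\cal B}^{\rm T}{\cal B})^{1/2}$, so that $b$ is the sum of the singular values of ${\cal B}$. Adding single-particle potentials $H_1(x_1)+H_2(x_2)$ does not change $b$.

From now on $x_i$ is measured in units of $\sqrt{T_i/\Gamma_i}$. Both diffusion constants then equal one, and the drifts are $f_i=F_i/\sqrt{T_i\Gamma_i}$. After a rotation of the axes of $x_2$, (\ref{lip0}) becomes
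\begin{equation}
|f_1(x_1,x_2)-f_1(x_1,x_2')|^2\leq\sum_{j=1}^{d_2}\omega_j^2\,(x_{2j}-x_{2j}')^2,\qquad
\omega\equiv\sum_j\omega_j=b\sqrt{\frac{T_2}{T_1\Gamma_1\Gamma_2}}.
\label{lip}
\end{equation}
The quantity $\omega$ is a rate. We may assume that all $\omega_j>0$: otherwise we add $\epsilon$ to each of them and let $\epsilon\to0$ at the end.

The probability density $P=e^{-\psi}$ satisfies
\begin{equation}
\pd_tP+\pd_1\cdot(Pv_1)+\pd_2\cdot(Pv_2)=0,\qquad v_i=f_i+\pd_i\psi.
\label{fp}
\end{equation}
Unless stated otherwise, $P$ is stationary, and $\av{\ldots}$ is the average over it. We make the following regularity assumptions. The functions $f_i$ and $\psi$ are smooth, $f_i$ and $\pd_i\psi$ grow at most polynomially, and all moments of $P$ are finite. Integrating (\ref{fp}) by parts then gives
\begin{equation}
\av{v_1\cdot\pd_1W}+\av{v_2\cdot\pd_2W}=0
\label{stat}
\end{equation}
for every continuously differentiable $W(\x)$ whose gradient grows at most polynomially.

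\subsection{Information flow and entropy production}

The information flow is the derivative of the time-shifted mutual information, $\ii=\pd_\tau I[X_1(t+\tau):X_2(t)]$ at $\tau\to+0$. Its stationary value and the local entropy productions are \cite{ajm}
\begin{equation}
\ii=-\av{v_1\cdot\pd_1\psi}=\av{v_2\cdot\pd_2\psi},\qquad \ell_i=\av{|v_i|^2},\qquad \ell=\ell_1+\ell_2 .
\label{defs}
\end{equation}
The two forms of $\ii$ agree by (\ref{stat}) with $W=\psi$. They show that $\ii>0$ requires $\ell_1>0$ and $\ell_2>0$. Per unit time, the first bath receives the entropy $\av{v_1\cdot f_1}=\ii+\ell_1$, and the second bath loses $-\av{v_2\cdot f_2}=\ii-\ell_2$.

For conservative forces $f_i=-\pd_iH/T_i$. Eq.~(\ref{stat}) with $W=H$ then gives the heat flow
\begin{equation}
q=T_1(\ii+\ell_1)=T_2(\ii-\ell_2).
\label{first}
\end{equation}
For $T_2>T_1$ and $\ell>0$ this is equivalent to
\begin{equation}
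\ell_1=(\eta_+-\eta)\,\ell,\qquad \ell_2=(\eta-\eta_-)\,\ell,\qquad \eta\equiv\ii/\ell .
\label{split}
\end{equation}
Thus (\ref{old}) states that $\ell_1\geq0$ and $\ell_2\geq0$.

\section{Information flow is limited by the coupling}
\label{ineq}

\subsection{The basic inequality}

We shall prove that, for arbitrary forces satisfying (\ref{lip}) and for $\ii>0$,
\begin{align}
\ii^2(\ii+\ell_1)^2&\leq\omega^2\ell_1\ell_2&&\text{if }\ \ell_1\leq\ii,
\label{A}\\
4\ii^3&\leq\omega^2\ell_2&&\text{for any }\ \ell_1 .
\label{B}
\end{align}
Together they read $\ii^3\leq a(1-a)\,\omega^2\ell_2$ with $a=\max[\frac12,\frac{\ii}{\ii+\ell_1}]$. Appendix \ref{periodic} extends them to time-periodic states.

The idea is to subtract (\ref{stat}) from the definition of $\ii$, with $W$ chosen as a version of $\psi$ blurred along $x_2$. The blurring keeps $\pd_2W$ small, however sharp $P$ may be. It also makes $\pd_1(\psi-W)$ sensitive only to the variation of $f_1$ with $x_2$, which is controlled by (\ref{lip}).

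\subsection{An auxiliary random variable}
\label{aux}

Choose $\alpha>0$, $s>0$ and $L>0$. Let $\rho$ be the centered Gaussian density on ${\mathbb R}^{d_2}$ with independent components of variances $s_j=s/\omega_j$. Write $y\equiv x_2$, and let $K$ be the ball $|y|\leq L$. The cutoff $L$ will be sent to infinity. For each $x_1$ we define $W(x_1,y)$ and $r(x_1,z)$, where $y,z\in{\mathbb R}^{d_2}$, by
\begin{equation}
e^{-(1+\alpha)r(x_1,z)}=\int_K\dd y\,P(x_1,y)\,\rho(z-y)\,e^{-\alpha W(x_1,y)},\qquad
e^{\alpha W(x_1,y)}=\int\dd z\,\rho(z-y)\,e^{\alpha r(x_1,z)}.
\label{fix}
\end{equation}
Appendix \ref{exist} shows that these equations have a continuously differentiable solution.\footnote{This construction is known in optimal transport. It is one step of the scheme of Jordan, Kinderlehrer and Otto \cite{jko}, in the entropically regularized form of Peyr\'e \cite{peyre}. Equations of the type (\ref{fix}), and their contraction property, are studied in \cite{chizat}. What is new here is their use as a test function for the stationary current.}

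Introduce a random variable $z$ with the conditional density $\rho(z-y)\,e^{\alpha r-\alpha W}$, which is normalized by the second equation in (\ref{fix}). Let $\av{\ldots}_L$ be the average over $(x_1,y,z)$ given $y\in K$. By the first equation in (\ref{fix}), the marginal density of $(x_1,z)$ in this ensemble is proportional to $e^{-r}$. We write $\E[\,\cdot\,|y]$ and $\E[\,\cdot\,|z]$ for conditional averages in this ensemble, with $x_1$ always held fixed as well.

Define the operator
\begin{equation}
\D\varphi\equiv\varphi-\E\big[\,\E[\varphi|z]\,\big|\,y\big]
\end{equation}
on functions of $(x_1,y)$. It acts on vectors componentwise. It is symmetric with respect to $\av{\ldots}_L$, and
\begin{equation}
\av{\varphi\cdot\D\varphi}_L=\av{|\varphi|^2}_L-\av{|\E[\varphi|z]|^2}_L=\av{|\varphi-\E[\varphi|z]|^2}_L .
\label{var}
\end{equation}
Hence its spectrum lies in $[0,1]$. We need three features of this construction.

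{\bf 1.} Differentiating (\ref{fix}) over $x_1$ gives
\begin{equation}
(1+\alpha)\,\pd_1r=\E[\pd_1\psi+\alpha\,\pd_1W|z],\qquad \pd_1W=\E[\pd_1r|y].
\label{d1}
\end{equation}
Eliminating $\pd_1r$ we get $(1+\alpha\D)\pd_1W=(1-\D)\pd_1\psi$. Therefore
\begin{equation}
\pd_1\psi-\pd_1W=\M\,\pd_1\psi,\qquad \M\equiv\frac{(1+\alpha)\D}{1+\alpha\D},\qquad \D=\frac{\M}{1+\alpha-\alpha\M}.
\label{M}
\end{equation}
The spectrum of $\M$ also lies in $[0,1]$.

{\bf 2.} Let $u_j\equiv\pd r/\pd z_j$, and let $e_j\equiv y_j-\E[y_j|z]$ be the error made in estimating $y_j$ from $z$. Note that $\av{e_ju_j}_L=0$. Differentiating the first equation in (\ref{fix}) over $z_j$ gives
\begin{equation}
z_j-y_j=(1+\alpha)s_ju_j-e_j .
\label{noise}
\end{equation}
The second equation can be differentiated over $y_j$ either directly or after the shift $z\to z+y$. This gives $\alpha s_j\pd_{y_j}W=\E[z_j-y_j|y]$ and $\pd_{y_j}W=\E[u_j|y]$, respectively. Combining them with (\ref{noise}),
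\begin{equation}
\pd_{y_j}W=\E[u_j|y]=\E[e_j|y]/s_j .
\label{d2}
\end{equation}

The logarithmic $z_j$-derivative of the conditional density of $z$ is $\alpha u_j-(z_j-y_j)/s_j=e_j/s_j-u_j$. An integration by parts thus gives $\av{(z_j-y_j)(u_j-e_j/s_j)}_L=1$. By (\ref{noise}) this is the sum rule
\begin{equation}
(1+\alpha)s_j\av{u_j^2}_L+\av{e_j^2}_L/s_j=1.
\label{sum}
\end{equation}
For $\alpha=0$ it reduces to Brown's relation between the Fisher information and the estimation error \cite{brown}. Define
\begin{equation}
\kappa\equiv\frac1\omega\sum_j\omega_j\frac{\av{e_j^2}_L}{s_j}\in[0,1],\qquad\text{so that}\qquad
\av{|u|^2}_L=\frac{\omega\,(1-\kappa)}{(1+\alpha)s}.
\label{kappa}
\end{equation}

As in the Stam--Blachman proof of the convolution inequality for Fisher information \cite{stam}, we now mix the two representations (\ref{d2}). For any real $\theta$ we have $\pd_{y_j}W=\E[\theta u_j+(1-\theta)e_j/s_j\,|\,y]$. Jensen's inequality and $\av{e_ju_j}_L=0$ give
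\begin{equation}
\av{|\pd_2W|^2}_L\leq\frac\omega s\left[\frac{\theta^2(1-\kappa)}{1+\alpha}+(1-\theta)^2\kappa\right].
\label{grad}
\end{equation}

{\bf 3.} The conditional average is the best mean-square estimate. So we can only increase the right side of (\ref{var}) for $\varphi=f_1$ by replacing $\E[f_1|z]$ with $f_1(x_1,\E[y|z])$. By (\ref{lip}),
\begin{equation}
\av{f_1\cdot\D f_1}_L\leq\sum_j\omega_j^2\av{e_j^2}_L=s\,\omega\,\kappa .
\label{force}
\end{equation}
The unknown distribution enters both (\ref{grad}) and (\ref{force}) only through the number $\kappa$. We shall choose the parameters so that this number cancels.

\subsection{Derivation of the basic inequality}
\label{deriv}

Below $o(1)$ denotes terms that vanish for $L\to\infty$ at fixed $\alpha$ and $s$. Appendix \ref{exist} shows that the region $|y|>L$ contributes $o(1)$ to (\ref{stat}). Using (\ref{defs}), (\ref{stat}), (\ref{M}) and $\pd_1\psi=v_1-f_1$, we get
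\begin{equation}
\ii=\av{v_1\cdot\M(f_1-v_1)}_L+\av{v_2\cdot\pd_2W}_L+o(1).
\label{key}
\end{equation}
Take any $a$ with $\frac12<a<1$, and set
\begin{equation}
\alpha=\frac{(2a-1)(1+a)}{1-a}=\frac{2a^2}{1-a}-1,\qquad \nu=\frac{a(2a-1)}{2(1-a^2)},\qquad \theta=\frac{2a}{1+a}.
\label{par}
\end{equation}
Both $\alpha$ and $\nu$ are positive. Comparing coefficients verifies the identity
\begin{equation}
2a(m+\nu)-m(1+\alpha-\alpha m)=\alpha\left(m-\frac a{1+a}\right)^2\geq0 .
\end{equation}
For $0\leq m\leq1$ it implies $m^2/(m+\nu)\leq2am/(1+\alpha-\alpha m)$. By (\ref{M}) this is the operator inequality $\M^2(\M+\nu)^{-1}\leq2a\D$. Completing the square in $v_1$ and using (\ref{force}),
\begin{equation}
\av{v_1\cdot\M f_1}_L-\av{v_1\cdot(\M+\nu)v_1}_L\leq\frac14\av{f_1\cdot\M^2(\M+\nu)^{-1}f_1}_L\leq\frac a2\,s\,\omega\,\kappa .
\label{term1}
\end{equation}
With the values (\ref{par}), Eq.~(\ref{grad}) becomes
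\begin{equation}
\av{|\pd_2W|^2}_L\leq\frac{(1-a)\,\omega}{(1+a)^2s}\,\big[2-(1+a)\kappa\big].
\label{term2}
\end{equation}

Now choose
\begin{equation}
s=\frac\Lambda{a\omega},\qquad \Lambda\equiv\big[a(1-a)\,\omega^2\ell_2\big]^{1/3},
\end{equation}
so that $(1-a)\omega\ell_2/s=\Lambda^2$. We insert (\ref{term1}) into (\ref{key}). The second average in (\ref{key}) is estimated by the Cauchy--Schwarz inequality and (\ref{term2}). Since $\av{|v_i|^2}_L\to\ell_i$ and $\sqrt{2-k}\leq(3-k)/2$, we obtain
\begin{equation}
\ii\leq\nu\ell_1+\frac{\Lambda\kappa}2+\frac\Lambda{1+a}\sqrt{2-(1+a)\kappa}+o(1)\leq\nu\ell_1+\frac{3\Lambda}{2(1+a)}+o(1).
\end{equation}
The last expression no longer contains $\kappa$, and we can let $L\to\infty$:
\begin{equation}
\ii\leq\frac{a(2a-1)}{2(1-a^2)}\,\ell_1+\frac3{2(1+a)}\big[a(1-a)\,\omega^2\ell_2\big]^{1/3},\qquad \frac12<a<1.
\label{family}
\end{equation}

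The limit $a\to\frac12$ of (\ref{family}) is (\ref{B}). For $\ell_1=\ii$, (\ref{A}) coincides with (\ref{B}). For $\ell_1<\ii$ we take $a=\ii/(\ii+\ell_1)$. Then $\ii-\nu\ell_1=3\ii/[2(1+a)]$, and (\ref{family}) reduces to
\begin{equation}
\ii^3\leq a(1-a)\,\omega^2\ell_2=\frac{\ii\,\ell_1}{(\ii+\ell_1)^2}\,\omega^2\ell_2 .
\end{equation}
This is (\ref{A}), and the derivation is complete.

\section{Efficiency of information flow}
\label{eff}

\subsection{Stationary two-temperature case}

Let the forces be conservative, and let $T_2>T_1$. Note that $\eta_+-\eta_-=1$ and $\im=\omega/(2\eta_+)$. Denote the middle of the interval (\ref{old}) by
\begin{equation}
\eta_0\equiv\frac{T_1+T_2}{2(T_2-T_1)}.
\end{equation}
By (\ref{split}) we have $\ii+\ell_1=\eta_+\ell$, and the condition $\ell_1\leq\ii$ means $\eta\geq\eta_+/2$. There are two cases.

{\it i)} If $\eta\geq\eta_+/2$, then (\ref{A}) reads $\ii^2\eta_+^2\leq\omega^2(\eta_+-\eta)(\eta-\eta_-)$, i.e.,
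\begin{equation}
\frac{\ii^2}{\im^2}+4(\eta-\eta_0)^2\leq1 .
\label{ellipse}
\end{equation}

{\it ii)} If $\eta<\eta_+/2$, then $\eta<\eta_0$, while (\ref{B}) gives
\begin{equation}
\ii^2\leq\frac{\omega^2}4\left(1-\frac{\eta_-}\eta\right)<\frac{\omega^2}4\left(1-\frac{2\eta_-}{\eta_+}\right)<\frac{\omega^2}4\left(1-\frac{\eta_-}{\eta_+}\right)^2=\im^2 .
\end{equation}

In both cases $\ii\leq\im$ and
\begin{equation}
\eta\leq\eta_0+\frac12\sqrt{1-\ii^2/\im^2}\,,
\label{main2}
\end{equation}
which proves (\ref{main}).

Thus a link of strength $b$ has a finite capacity $\im$, which no choice of the single-particle potentials can raise. When the flow approaches $\im$, the efficiency necessarily approaches $\eta_0$. This efficiency at maximal flow depends on the two temperatures only.

At the other end, (\ref{main2}) implies $\eta_+-\eta\geq\ii^2/(4\im^2)$. The adiabatic limit of \cite{ajm} is consistent with this, because there $\ii/\im={\cal O}(\sqrt{\Gamma_1/\Gamma_2})\to0$. We now see that every way of reaching $\eta_+$ must use a vanishing fraction of the capacity.

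\subsection{Non-conservative and periodic forces}

If work is supplied, (\ref{first}) fails, and the second law places no upper bound on $\eta$. Eqs.~(\ref{A}, \ref{B}) still apply, for any two temperatures. Let $\ii>0$. For $\ell_1\leq\ii$ we insert
\begin{equation}
\ii+\ell_1=\eta\ell_2+(1+\eta)\ell_1\geq2\sqrt{\eta(1+\eta)\,\ell_1\ell_2}
\label{amgm}
\end{equation}
into (\ref{A}). For $\ell_1>\ii$ we insert $\ell_2<\ii(1-\eta)/\eta\leq\ii/[\eta(1+\eta)]$ into (\ref{B}). Either way $4\ii^2\eta(1+\eta)\leq\omega^2$, or
\begin{equation}
\eta\leq\frac12\left[\sqrt{1+\frac{\omega^2}{\ii^2}}-1\right].
\label{driven}
\end{equation}
In particular $\ell\geq2\ii^2/\omega$. External driving can therefore push the flow above $\im$, but the entropy production then grows at least quadratically with the flow.

\subsection{Sensors and demons}

Suppose that particle 2 is an equilibrium signal, $f_2=-\pd_2V(x_2)$, which is tracked by the sensor 1 without feedback. Then $\av{v_2\cdot f_2}=0$ by (\ref{stat}), so that $\ell_2=\ii$. The ratio $\ii/(\ii+\ell_1)$ is the informational efficiency of \cite{bhs}, where it is shown to be at most one. Eqs.~(\ref{A}, \ref{B}) give, for $\ii>0$,
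\begin{equation}
\ii\leq\frac\omega2,\qquad \frac{\ii}{\ii+\ell_1}\leq\frac12+\frac12\sqrt{1-\frac{4\ii^2}{\omega^2}}.
\label{sensor}
\end{equation}
The sensor may be nonlinear and may have any number of internal coordinates.

With feedback, system 1 acts as an autonomous demon that takes entropy from the second bath at the rate $\ii-\ell_2$. Ref.~\cite{msd} bounds this rate by a Fisher information of the stationary state. From (\ref{B}) we get instead, for $\ii>0$,
\begin{equation}
\ii-\ell_2\leq\ii-\frac{4\ii^3}{\omega^2}\leq\frac\omega{3\sqrt3}.
\label{demon}
\end{equation}
The bound depends only on how strongly the demon senses the particle. It holds for any feedback force $f_2$.

\section{Exactly solvable model: Reachability of the bounds}
\label{harmo}

\subsection{Two coupled oscillators}

The harmonic model is solved in \cite{ajm}. For our purpose it is convenient to prescribe the stationary state and read off the forces. Let $d_1=d_2=1$ and
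\begin{equation}
\psi=\frac12A_{11}x_1^2+A_{12}x_1x_2+\frac12A_{22}x_2^2+{\rm const},\qquad v_1=-\phi\,\pd_2\psi,\qquad v_2=\phi\,\pd_1\psi .
\end{equation}
All four constants are positive, and $c^2\equiv A_{12}^2/(A_{11}A_{22})<1$ is the squared correlation coefficient. The current $Pv$ is divergence-free, so this is the stationary state for the linear drifts $f_i=v_i-\pd_i\psi$. Using $\av{\pd_i\psi\,\pd_j\psi}=A_{ij}$ we find
\begin{equation}
\ii=\phi A_{12},\quad \ell_1=\phi^2A_{22},\quad \ell_2=\phi^2A_{11},\quad
\pd_2f_1=-\frac{\ii+\ell_1}\phi,\quad \pd_1f_2=-\frac{\ii-\ell_2}\phi .
\label{gauss}
\end{equation}
Any positive $\ii,\ell_1,\ell_2$ and any $0<c<1$ can be realized, by taking $\phi=c\sqrt{\ell_1\ell_2}/\ii$. With $\omega=|\pd_2f_1|$ we then have
\begin{equation}
\ii^2(\ii+\ell_1)^2=c^2\,\omega^2\ell_1\ell_2 .
\label{sat}
\end{equation}
Hence (\ref{A}) is saturated for $c\to1$, at all values of $\ii$, $\ell_1\leq\ii$ and $\ell_2$.

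This makes the bounds of section \ref{eff} sharp. For (\ref{driven}) take $\eta\ell_2=(1+\eta)\ell_1$, which gives equality in (\ref{amgm}) and $\ell_1<\ii$. For (\ref{sensor}) take $\ell_2=\ii$, which gives $\pd_1f_2=0$. For (\ref{B}) and (\ref{demon}) take $\ell_1=\ii$. Eq.~(\ref{B}) remains sharp for $\ell_1>\ii$, because one can add to system 1 two decoupled coordinates that dissipate the excess by circulating.

The forces derive from a potential if $T_1\pd_2f_1=T_2\pd_1f_2$. By (\ref{gauss}) this is just the condition (\ref{first}). Eq.~(\ref{sat}) then becomes
\begin{equation}
\ii^2=c^2\,\im^2\left[1-4(\eta-\eta_0)^2\right].
\label{fill}
\end{equation}
Thus stable harmonic potentials with coupling strength $b$ realize every interior point of the half-ellipse (\ref{ellipse}), $\ii>0$. The right side of (\ref{main2}) is therefore the supremum of the efficiency over all potentials, at given $\ii$ and $b$. For $T_2\leq2T_1$ case {\it ii)} cannot occur. The half-ellipse is then exactly the closure of the set of attainable pairs $(\ii,\eta)$.

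\subsection{Comparison with the Fisher-information bounds}

In our units the Fisher informations in (\ref{fisher}) are ${\cal F}_i=\av{|\pd_i\ln(P/P_i)|^2}$, where $P_i$ is the marginal density of $x_i$. For the oscillators ${\cal F}_1=A_{12}^2/A_{22}$ and ${\cal F}_2=A_{12}^2/A_{11}$. By (\ref{gauss}), the relations (\ref{fisher}) are then equalities for {\it all} values of $\ii,\ell_1,\ell_2$. They are valuable when ${\cal F}_i$ is known, but by themselves they exclude no pair $(\ii,\eta)$.

Nor can (\ref{A}) be obtained by bounding ${\cal F}_i$ through the coupling. In the two-temperature case
\begin{equation}
{\cal F}_1=\frac{\ii\,\eta}{\eta_+-\eta},\qquad {\cal F}_2=\frac{\ii\,\eta}{\eta-\eta_-}.
\end{equation}
By (\ref{fill}), at fixed $b$ and $c$ these diverge for $\eta\to\eta_+$ and $\eta\to\eta_-$, respectively, while $\ii$ and $\ell$ tend to zero. Append to any system two independent, weakly coupled pairs of oscillators, one in each of these limits. Then $\ii$, $\ell_i$ and $b$ change arbitrarily little, but both ${\cal F}_i$ become arbitrarily large. The bounds (\ref{fisher}) become empty, whereas (\ref{A}) and (\ref{main}) are essentially unchanged.

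\section{Efficiency of heat flow}
\label{heat}

We return to conservative forces. The efficiency of heat flow is defined in \cite{ajm} as $\zeta=q/(T_1\ell_1+T_2\ell_2)$. It is shown there that $\zeta$ also lies between $\eta_-$ and $\eta_+$, and that $\zeta\eta=\eta_+\eta_-$. Eq.~(\ref{first}) gives $q=\zeta\,(T_2-T_1)\,\ii$, and hence
\begin{equation}
(\eta_+-\eta)(\eta-\eta_-)=\frac{\eta_+\eta_-}{\zeta^2}\,(\eta_+-\zeta)(\zeta-\eta_-).
\end{equation}
So (\ref{ellipse}) is equivalent to
\begin{equation}
\frac{q^2}{\qm^2}+4(\zeta-\eta_0)^2\leq1,\qquad \qm\equiv\sqrt{T_1T_2}\;\im=\frac{b\,(T_2-T_1)}{2\sqrt{\Gamma_1\Gamma_2}}.
\label{ellipse2}
\end{equation}
We obtain the counterpart of (\ref{main}),
\begin{equation}
q\leq\qm,\qquad \zeta\leq\eta_0+\frac12\sqrt{1-q^2/\qm^2}\,,
\label{heatmain}
\end{equation}
in two situations.

{\it i)} The potential is arbitrary and $T_2\leq2T_1$. Then (\ref{ellipse}) always holds.

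{\it ii)} The temperatures are arbitrary and $H=H_1(x_1)+H_2(x_2)+x_1\cdot{\cal B}x_2$, with any $H_1$ and $H_2$. This case is proved in Appendix \ref{bilinear}.

In both situations (\ref{heatmain}) is sharp, by (\ref{fill}). We have not decided whether it holds for nonlinear coupling when $T_2>2T_1$. The bound (\ref{main}) on information flow has no such restriction.

The complementarity between the two efficiencies found in \cite{ajm} extends to the flows themselves. At $\ii\to\im$ we have $\eta\to\eta_0$, and so $q/\qm\to2\sqrt{T_1T_2}/(T_1+T_2)<1$. In the two situations above, $q\to\qm$ likewise forces $\zeta\to\eta_0$, and $\ii/\im$ tends to the same factor.

\section{Summary}
\label{summary}

We have studied overdamped Brownian particles with constant damping and a coupling of bounded strength $b$. The results are these.

{\bf 1.} The information flow and the local entropy productions obey (\ref{A}, \ref{B}). These inequalities hold in any dimension, for nonlinear, non-conservative and time-periodic forces. They contain no functional of the probability distribution other than the three rates.

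{\bf 2.} A temperature difference can drive at most the flow $\im$. The efficiency bound $T_2/(T_2-T_1)$ of \cite{ajm} is replaced by the curve (\ref{main}). This curve decreases to $(T_1+T_2)/[2(T_2-T_1)]$ at the maximal flow.

{\bf 3.} The curve is optimal at each point. Harmonic oscillators approach it, and no anharmonic potential of the same coupling strength can pass it.

{\bf 4.} Driven systems, sensors and autonomous demons obey the sharp limits (\ref{driven}), (\ref{sensor}) and (\ref{demon}).

{\bf 5.} Heat flow obeys the analogous sharp bound (\ref{heatmain}) if the coupling is bilinear or if $T_2\leq2T_1$. The remaining case is open, as is the effect of inertia.

\appendix

\section{Existence and growth of the test function}
\label{exist}

Let $C(K)$ be the space of continuous functions on $K$ with the maximum norm. Given $x_1$ and $W\in C(K)$, define $r$ by the first equation in (\ref{fix}), and set
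\begin{equation}
({\cal T}W)(y)=\frac1\alpha\ln\int\dd z\,\rho(z-y)\,e^{\alpha r(z)} .
\end{equation}
Since $K$ is bounded and $P>0$, we have $e^{-(1+\alpha)r(z)}\geq C^{-1}e^{-C|z|}\rho(z)$. Therefore
\begin{equation}
\rho(z-y)\,e^{\alpha r(z)}\leq C'e^{C'|z|}\rho(z)^{1/(1+\alpha)},
\end{equation}
with constants that are locally uniform in $x_1$, $W$ and $y\in{\mathbb R}^{d_2}$. The derivatives of $r$ with respect to $x_1$ and $W$ are conditional averages of bounded functions, so they are bounded uniformly in $z$. The gradient of $r$ over $z$ grows at most linearly. Thus all the $z$-integrals in section \ref{aux} converge, and they may be differentiated and integrated by parts.

The map ${\cal T}$ is continuously differentiable in $(x_1,W)$. Its derivative with respect to $W$ is
\begin{equation}
\delta W\mapsto\frac\alpha{1+\alpha}\,\E\big[\,\E[\delta W|z]\,\big|\,y\big],
\end{equation}
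where the averages use the normalized kernels in (\ref{fix}). This operator has norm $\alpha/(1+\alpha)<1$. By the contraction principle ${\cal T}$ has a unique fixed point. By the implicit function theorem the fixed point is continuously differentiable in $x_1$. The second equation in (\ref{fix}) extends it to a continuously differentiable function of all $(x_1,y)$. Eqs.~(\ref{d1}) and (\ref{d2}) also hold for $y\notin K$, with $\E[\,\cdot\,|y]$ defined by the same conditional density of $z$.

We next bound the gradient of $W$. Let $N(x_1)=\max_{y\in K}|\pd_1\psi|$. Eq.~(\ref{d1}) gives
\begin{equation}
\max_K|\pd_1W|\leq\sup_z|\pd_1r|\leq\frac{N+\alpha\max_K|\pd_1W|}{1+\alpha}.
\end{equation}
Hence $\sup_z|\pd_1r|\leq N$, and $|\pd_1W|\leq N$ for all $y$. Since $|\E[y|z]|\leq L$, Eq.~(\ref{d2}) gives $|\pd_{y_j}W|\leq(|y|+L)/s_j$. So
\begin{equation}
|\pd_1W|+|\pd_2W|\leq C\,(1+|\x|+L)^n,
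\end{equation}
with $C$ and $n$ independent of $L$. In particular (\ref{stat}) applies to $W$. For $|y|>L$ the right side is at most $C(1+2|\x|)^n$. As $v_i$ grow polynomially and all moments of $P$ are finite, the contribution of this region to (\ref{stat}) vanishes for $L\to\infty$.

\section{Time-periodic states}
\label{periodic}

Let the forces and $P$ be periodic in time, with (\ref{lip}) valid at all times. Let the regularity assumptions hold uniformly in time, and let $\pd_t\psi$ also grow at most polynomially. All averages now include an average over one period. The entropy of the pair and the entropy of each particle return to their initial values after a period. Hence (\ref{defs}) gives the period-averaged flow and entropy productions.

Construct $W$ from (\ref{fix}) at each time. It is periodic, and (\ref{stat}) acquires the extra term $\av{\pd_tW}$. Time enters (\ref{fix}) as a parameter, in the same way as $x_1$. Therefore $|\pd_tW|\leq\max_K|\pd_t\psi|$, so that the region $|y|>L$ again contributes $o(1)$. For the same reason $\pd_t\psi-\pd_tW=\M\,\pd_t\psi$ on $K$. The operator $\M$ is symmetric and annihilates constants, and so $\av{\pd_tW}_L=\av{\pd_t\psi}_L$.

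The last average is proportional to the integral over one period of $\frac{\dd}{\dd t}{\rm Prob}(y\in K)$, which is zero. Thus (\ref{key}) holds, and the rest of section \ref{deriv} is unchanged.

\section{Heat flow for bilinear coupling}
\label{bilinear}

Here $f_2=Gx_1+g(x_2)$ with a constant matrix $G$. Let $\omega_j'$ be the eigenvalues of $(G^{\rm T}G)^{1/2}$. We choose the axes of $x_1$ along its eigenvectors, and treat zero eigenvalues as after (\ref{lip}). The sum of the $\omega_j'$ is $\omega'=\omega T_1/T_2$.

We apply section \ref{aux} with the two particles interchanged, with $s_j=s/\omega_j'$, and with $\alpha=0$. The second equation in (\ref{fix}) is then replaced by its limit $W=\int\dd z\,\rho(z-y)\,r$, where now $y=x_1$. Both $r$ and $W$ are explicit. Eqs.~(\ref{d1})--(\ref{grad}) and the growth estimates remain valid, with $\M=\D$.

By (\ref{d2}), $\D y_j=s_j\pd_{y_j}W$. Hence $\D f_2=sU\pd_1W$, where the matrix $U=G\,{\rm diag}(1/\omega_j')$ has norm at most one. The analogue of (\ref{key}) is
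\begin{equation}
\ii=\av{v_2\cdot\D v_2}_L-s\av{v_2\cdot U\pd_1W}_L-\av{v_1\cdot\pd_1W}_L+o(1).
\end{equation}
For $\lambda>0$ we use (\ref{var}), the inequality $|\E[v_2|z]+\lambda Uu|^2\geq0$, and $\E[u|y]=\pd_1W$. They give
\begin{equation}
\av{v_2\cdot\D v_2}_L\leq\av{|v_2|^2}_L+2\lambda\av{v_2\cdot U\pd_1W}_L+\lambda^2\av{|u|^2}_L .
\end{equation}
Put $\sigma\equiv\ii-\ell_2=q/T_2>0$, and take $s\geq2\lambda$. Eq.~(\ref{kappa}), and (\ref{grad}) with $\theta=\kappa$, yield
\begin{equation}
\sigma\leq X(1-\kappa)+Y\sqrt{\kappa(1-\kappa)}+o(1),\qquad
X\equiv\frac{\omega'\lambda^2}s,\qquad Y\equiv\sqrt{\frac{\omega'}s}\left[(s-2\lambda)\sqrt{\ell_2}+\sqrt{\ell_1}\,\right].
\end{equation}
The maximum over $\kappa$ is $\frac12(X+\sqrt{X^2+Y^2})$. Letting $L\to\infty$ we conclude that
\begin{equation}
\sigma^2\leq X\sigma+Y^2/4 .
\label{quad}
\end{equation}

{\it i)} Let $\ell_2\leq\ii/2$, i.e., $\eta\leq2\eta_-$. Choose $s=\sqrt{\ell_1/\ell_2}$ and $\lambda=\sqrt{\ell_1\ell_2}/\ii$, which satisfy $s\geq2\lambda$. The square bracket in $Y$ equals $2\sigma\sqrt{\ell_1}/\ii$, and (\ref{quad}) becomes $\ii\,\sigma\leq\omega'\sqrt{\ell_1\ell_2}$. Since $\sigma=\eta_-\ell$ and $\omega'/\eta_-=2\im$, this is (\ref{ellipse}). Hence (\ref{ellipse2}) holds.

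{\it ii)} Let $\eta>2\eta_-$. Then $\zeta<\eta_+/2<\eta_0$. Choose $s=2\lambda=\sqrt{\ell_1/\sigma}$, so that (\ref{quad}) becomes $4\sigma^3\leq\omega'^2\ell_1$. By (\ref{split}), $\ell_1/\sigma=(\eta_+-\eta)/\eta_-<(1-\eta_-)/\eta_-$. Using $\qm=\sqrt{T_1T_2}\,\omega'/(2\eta_-)$ we find
\begin{equation}
\frac{q^2}{\qm^2}<\frac{T_2}{T_1}\,\eta_-(1-\eta_-)=\eta_+(2-\eta_+)\leq1 .
\end{equation}

In both cases (\ref{heatmain}) follows.

\end{document}
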